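\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\leqlt}{\mathrel{\triangleleft}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sub}{\mathtt{sub}}

\title{Generalized Timed Automata:\\ Complexity, Expressivity and the Limits of Safety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized timed automata (GTA) combine \emph{history} clocks with \emph{future} clocks. Akshay, Gastin, Govind, Joshi and Srivathsan proved that reachability is undecidable for GTA and decidable for \emph{safe} GTA. They left open its complexity, between PSPACE and EXPSPACE, and the existence of a translation from safe GTA to timed automata.

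We settle both questions, for a larger class. Reachability and liveness are PSPACE-complete, and there is a translation to timed automata without silent transitions. For $n$ clocks and maximal constant $M$, it multiplies the number of states by $(2nM)^{O(n)}$, which is optimal. We then determine how far safety can be relaxed. For every choice of the pairs of future clocks that may be compared, and of one of three release disciplines for each future clock, we show that reachability is either PSPACE-complete or undecidable, and we say which. We also characterize the choices that admit a translation to timed automata, with or without silent transitions.
\end{abstract}

\section{Introduction}

Real-time models measure time in two directions. The clocks of a timed automaton~\cite{AD94} record the time since a past event, while timers~\cite{Dill89} and event-predicting clocks~\cite{AFH99} hold the time until a future one. The generalized timed automata (GTA) of Akshay, Gastin, Govind, Joshi and Srivathsan~\cite{GTA} offer both, together with diagonal constraints. A future clock is \emph{released} to an arbitrary non-positive value and then grows towards $0$. Reachability for GTA is undecidable. The main theorem of~\cite{GTA} is that it is decidable for \emph{safe} GTA, in which two future clocks may be compared only if both are always $0$ or $-\infty$ when released.

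That proof uses zones, because even safe GTA have no finite time-abstract bisimulation~\cite{GRS14}. The conclusion of~\cite{GTA} places reachability between PSPACE and EXPSPACE, and asks for its exact complexity and whether safe GTA can be translated to timed automata.

An example explains our approach. Let $x,y$ be future clocks that are due to reach $0$ at dates $d_x,d_y$. A timed automaton cannot guess these dates, but it can treat them as unknowns and collect constraints on them. The guard $x-y\le 2$ says that $d_y\le d_x+2$. If $x$ is released with value $0$ at date $t$, this becomes $d_y\le t+2$. Only the strongest such bound matters, and an ordinary clock can remember it. If $x$ is released early, then $d_x$ is never observed. It must be eliminated, which adds constants together. The additions do not accumulate as long as every clock compared with $x$ is released only at $0$ or $-\infty$. Thus safety is needed on just one side of a comparison. When it fails on both sides, the sums can encode a counter.

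Our contributions are as follows.
\begin{enumerate}
\item We translate \emph{weakly safe} GTA, which include all safe GTA, to timed automata without silent transitions, over finite words and over non-Zeno infinite words (Theorem~\ref{thm:translation}). Reachability and liveness are therefore PSPACE-complete (Corollary~\ref{cor:pspace}).
\item We give matching lower bounds. The number of states is optimal up to the constant in the exponent. Under a mild condition on the initial guard, the number of clocks is exactly optimal (Theorem~\ref{thm:lower}).
\item We classify the fragments of GTA defined by a graph of allowed comparisons and a release discipline for each future clock (Theorem~\ref{thm:classification}). Some of the PSPACE-complete fragments have non-regular untimed languages. In particular, GTA with two future clocks need no safety condition at all.
\end{enumerate}

\noindent\emph{Related works.}
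Liveness for safe GTA was shown decidable in~\cite{Live}, and an improved algorithm was implemented in~\cite{Tempora}. Both are zone-based. To our knowledge, the two questions of~\cite{GTA} have remained open. Exponential translations to timed automata and PSPACE bounds were known for event-clock automata~\cite{AFH99} and for their extension with diagonal constraints~\cite{BMP19}. In those models no future clock is released early. Reachability is also PSPACE-complete for a model of timers started at constant values~\cite{BPSV23}. Removing diagonal constraints from timed automata is known to have an exponential cost~\cite{BC05}; our lower bound on states holds even if the target may use them. The closest analogue of our classification is the study of updatable timed automata in~\cite{BDFP04}, which also translates decidable classes using silent transitions.

Several of our ingredients are classical. Tracking a non-deterministic value by a lower and an upper bound appears in~\cite{AFH99,HKPV98,BDFP04}. The view of clocks as registers is developed in~\cite{FHL10}. Diagonal constraints and copies of clocks are removed in~\cite{BPDG98,BDFP04}. Arbitrary initial values of ordinary clocks, and the role of non-Zenoness for them, are treated in~\cite{BRS20}. The program that decrements a future clock comes from~\cite{GTA}.

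\medskip\noindent\emph{Structure of the paper.}
Section~\ref{sec:prelims} recalls the model and Section~\ref{sec:results} states the results. Section~\ref{sec:elim} gives the translation, and Section~\ref{sec:lower} proves it optimal. Section~\ref{sec:beyond} establishes the classification, and Section~\ref{sec:conclusion} concludes.

\section{Generalized Timed Automata}\label{sec:prelims}

\subsection{The model}

We use the syntax of~\cite{GTA}. Let $X=X_H\uplus X_F$ be a finite set of history and future clocks. A \emph{valuation} $v$ maps history clocks to $[0,+\infty]$, future clocks to $[-\infty,0]$, and the constant clock $0$ to $0$. A clock is \emph{defined} if its value is finite.

A \emph{guard} is a conjunction of atomic constraints $x-y\leqlt c$, where $x,y\in X\cup\{0\}$, ${\leqlt}\in\{<,\le\}$ and $c\in\mathbb{Z}\cup\{\pm\infty\}$. Such a constraint is \emph{diagonal} if $x,y\in X$. It holds when $v(x)+(-v(y))\leqlt c$. Here a sum is $+\infty$ if some summand is $+\infty$, and otherwise it is $-\infty$ if some summand is $-\infty$. So if $c$ is infinite, or $x$ or $y$ is undefined, the truth value depends only on which clocks are defined.

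For $R\subseteq X$, the operation $[R]$ \emph{resets} the history clocks in $R$ to $0$ and \emph{releases} the future clocks in $R$ to arbitrary values in $[-\infty,0]$. A \emph{program} is a sequence $\langle g_1;[R_1];\dots;g_k;[R_k];g_{k+1}\rangle$, executed from left to right in zero time. We omit guards that are \emph{true}.

\begin{definition}[GTA~\cite{GTA}]
A GTA is a tuple $\A=(Q,\Sigma,X,\Delta,(q_0,g_0),(Q_f,g_f))$, where $\Delta$ is a finite set of transitions between states of $Q$, each labelled by a letter and a program. A run starts at date $0$ in $q_0$, with a valuation satisfying the guard $g_0$. It alternates delays and transitions. A delay adds some $\delta\ge0$ to all clocks of $X$, and is allowed only if the future clocks stay non-positive. A finite run is accepting if it ends in $Q_f$ with a valuation satisfying $g_f$.
\end{definition}

A run reads the timed word $(a_1,t_1)(a_2,t_2)\cdots$ of the letters and dates of its transitions. Let $L(\A)$ be the set of words read by accepting finite runs, which may end with a delay. Let $L^\omega(\A)$ be the set of \emph{non-Zeno} infinite words (those with $t_i\to\infty$) read by runs that visit $Q_f$ infinitely often. \emph{Reachability} asks whether $L(\A)\ne\emptyset$, and \emph{liveness} whether $L^\omega(\A)\neq\emptyset$. Throughout, $n=|X|\ge1$, and the integer $M\ge1$ bounds the absolute values of the finite constants of $\A$. Constants are written in binary.

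A \emph{timed automaton} (TA) has only history clocks, all initially $0$. It has programs $\langle g;[R]\rangle$, no diagonal constraints and no final guard, and it may have several initial states. An \emph{$\varepsilon$-TA} may also have silent transitions. We say that $\A$ \emph{translates to TA} if each of $L(\A)$ and $L^\omega(\A)$ is the corresponding language of some TA, and similarly for $\varepsilon$-TA.

We use three known results.
\begin{description}
\item[(F1)] Reachability and liveness for TA are PSPACE-hard. For a TA with $N$ states, $m$ clocks and maximal constant $C$, they reduce to reachability and B\"uchi non-emptiness in a region graph with $N(2mC)^{O(m)}$ vertices. By the same construction, the untimed language of an $\varepsilon$-TA is regular~\cite{AD94}.
\item[(F2)] Diagonal constraints do not increase the expressive power of $\varepsilon$-TA~\cite{BPDG98}.
\item[(F3)] For one-counter automata with zero tests and updates in $\{-1,0,1\}$, B\"uchi non-emptiness, and hence state reachability, is in NL~\cite{DG09}.
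\end{description}

\subsection{Difference constraints}

We view a constraint $u'-u\leqlt c$ on real variables as an edge from $u$ to $u'$. The \emph{sum} of a path is the constraint obtained by adding its edges. It is strict if one of them is. The next lemma is Fourier--Motzkin elimination.

\begin{lemma}\label{lem:fm}
Let $S$ be a finite set of difference constraints and $W$ a set of variables. Then $\exists W\,S$ is equivalent to the conjunction of the sums of (i) the simple cycles inside $W$, and (ii) the paths whose ends, possibly equal, are outside $W$ and whose inner vertices are distinct elements of $W$.
\end{lemma}

\begin{proof}
These sums follow from $S$. Conversely, a variable can be given a value iff its loops are true and each of its lower bounds is compatible with each of its upper bounds. Eliminating the variables of $W$ in turn thus gives an equivalent set of sums of walks. Each of these walks decomposes into cycles as in (i) and at most one path as in (ii).
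\end{proof}

For an integer $B$, the \emph{$B$-type} of a tuple of reals is the set of constraints $u-u'\leqlt c$ with $c\in\mathbb{Z}$ and $|c|\le B$ that hold between its entries. To \emph{truncate} a number to an interval is to replace it by the nearest point of the interval.

\begin{lemma}\label{lem:types}
The $B$-type of $(u,u')$ is determined by the order of the fractional parts of $u,u'$ and by $\fl u-\fl{u'}$ truncated to $[-B-1,B+1]$. There are at most $k!\,k^k(B+2)^k$ different $B$-types of $k$-tuples.
\end{lemma}

\begin{proof}
The first claim holds because two fractional parts differ by less than $1$. For the second, record a permutation that sorts the tuple, the order of the fractional parts (with ties), and the differences between consecutive integer parts truncated to $[0,B+1]$.
\end{proof}

\section{Expressivity and the reachability problem}\label{sec:results}

A \emph{comparison} is an atomic constraint between two distinct future clocks.

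\begin{definition}[Weak safety]
A future clock $x$ is \emph{exact} if, whenever $x\in R_i$ in a program, the guard $g_i$ contains $x=0$ or $x=-\infty$. It is \emph{bounded} if each such $g_i$ contains $x=-\infty$ or a constraint $c\leqlt x$ with $c$ finite. A GTA is \emph{weakly safe} if every comparison in its programs involves at least one exact clock.
\end{definition}

Exact clocks are bounded. A bounded clock is restricted only just before a release, and may be arbitrarily negative at other times.

A GTA is \emph{safe} in the sense of~\cite{GTA} if every comparison in its programs involves two exact clocks, and $g_0$ sets every history clock to $0$ or $\infty$. Weak safety puts no condition on $g_0$ or $g_f$. We call $g_0$ \emph{plain} if it sets every history clock to $0$ or $\infty$ and each of its comparisons involves an exact clock.

\begin{theorem}\label{thm:translation}
Every weakly safe GTA translates to TA with $|Q|\,(2nM)^{O(n)}$ states, at most $4n$ clocks, and constants at most $(4n+4)M$. If $g_0$ is plain, then $|X_H|+2|X_F|$ clocks suffice. The translation is computable in polynomial space.
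\end{theorem}

\begin{corollary}\label{cor:pspace}
Reachability and liveness are PSPACE-complete for safe GTA and for weakly safe GTA.
\end{corollary}

\begin{proof}
Hardness is inherited from TA by (F1). The region graph of the TA in Theorem~\ref{thm:translation} has singly exponential size and is computable in polynomial space. It can therefore be searched in non-deterministic polynomial space, which equals PSPACE.
\end{proof}

Since $n!\,M^n\ge(nM)^{n/2}$, the next theorem shows that the translation is optimal.

\begin{theorem}\label{thm:lower}
There are one-state safe GTA $\A$ with plain initial guards as follows.
\begin{enumerate}
\item For all $n,M\ge1$, there is one with $n$ clocks and constants bounded by $M$ such that every TA for $L(\A)$ has at least $n!\,M^n$ states, even if it may use silent transitions and diagonal constraints.
\item For all $h,f$, there is one with $h$ history clocks and $f$ future clocks such that every TA for $L(\A)$ has at least $h+2f$ clocks.
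\end{enumerate}
\end{theorem}

To describe what lies beyond weak safety, we record which comparisons and releases are allowed.

\begin{definition}[Profile]
A \emph{profile} is a finite simple undirected graph whose vertices are labelled \emph{exact}, \emph{bounded} or \emph{free}. An edge is \emph{free} if both its ends are. A GTA \emph{conforms} to the profile if its future clocks are the vertices, all its comparisons (including those in $g_0$ and $g_f$) are along edges, and every clock labelled exact or bounded has that property. There is no restriction on the number or the use of history clocks.
\end{definition}

\begin{theorem}\label{thm:classification}
Consider the GTA that conform to a given profile.
\begin{enumerate}
\item They all translate to TA iff every edge has an end labelled exact.
\item They all translate to $\varepsilon$-TA iff there is no free edge.
\item Reachability and liveness are PSPACE-complete if there is no free edge, or if there is exactly one and it shares no vertex with another edge. In all other cases both problems are undecidable.
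\end{enumerate}
\end{theorem}

The upper bound in (3) holds even if the profile is part of the input. It covers all GTA with at most two future clocks, whereas three suffice for the undecidability proof of~\cite{GTA}.

\section{Eliminating future clocks}\label{sec:elim}

\subsection{Stamp automata}

We go through an intermediate model. A \emph{stamp automaton} has finitely many states, some initial and some accepting, and $m$ real-valued registers, initially $0$. A transition reads a letter and executes a finite sequence of instructions at the date $t$ of that letter. With $r$ a register and $u,u'$ ranging over the registers and $t$, the instructions are
\[
\text{tests } u-u'\leqlt c\ \ (c\in\mathbb{Z}),\qquad \text{copies } r:=u,\qquad \text{guesses } r:\in[t,t+M].
\]
A failed test blocks the run. Languages of finite words and of non-Zeno infinite words are defined as before.

\begin{lemma}\label{lem:stamp}
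A stamp automaton without guesses, with $N$ states, $m\geq 1$ registers and constants bounded by $B\ge1$, is equivalent to a TA with $N(2mB)^{O(m)}$ states, $m$ clocks and constants at most $B$.
\end{lemma}

\begin{proof}
The state of the TA also stores the $B$-type $\theta$ of the registers and a map $\pi$ from registers to clocks. The invariant is that clock $\pi(r)$ has value $t-r$. To simulate a transition, the TA chooses for each $r$ one of the sets $\{0\},(0,1),\dots,\{B\},(B,\infty)$, and checks in its guard that $\pi(r)$ lies in this set. Together with $\theta$, this gives the $B$-type of the registers and $t$. The instructions only move these values around. So the outcome of each test, the origin of each final register value and the new type are all determined. If some register ends with the value $t$, then at most $m-1$ old values are still needed, and a clock is available to be reset. Lemma~\ref{lem:types} bounds the number of states.
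\end{proof}

For the rest of the section, fix a GTA $\A$ and a set $P$ of bounded clocks such that every comparison in a program involves a clock of $P$. Call a clock \emph{special} if it is a history clock that $g_0$ does not set to $0$ or $\infty$, or a clock of $X_F\setminus P$ that $g_0$ compares with another clock of $X_F\setminus P$. Let $s$ be the number of special clocks, and let $B=(4n+4)M$.

\begin{proposition}\label{prop:elim}
Each of $L(\A)$ and $L^\omega(\A)$ is accepted by a stamp automaton with $|Q|(2nM)^{O(n)}$ states, $|X_H|+2|X_F|+2s+1$ registers and constants bounded by $B$. If all clocks of $P$ are exact, it needs no guesses and one register fewer. Its states and transitions have descriptions of polynomial size, recognizable in polynomial space.
\end{proposition}

\subsection{Runs as systems of constraints}

The \emph{stamp} of a defined clock $x$ at date $t$ is $\tau_x=t-v(x)$. It changes only when $x$ is reset or released. We also put $\tau_0=t$. For defined clocks, $x-y\leqlt c$ is equivalent to $\tau_y-\tau_x\leqlt c$.

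An \emph{annotated path} is a path of $\A$ from $q_0$ that also specifies which clocks are initially undefined and which releases choose $-\infty$. Fix such a path and a timed word with the same letters. Some stamps are then known real numbers, which we call \emph{dates}: these are $\tau_0$ and the stamps of history clocks that have been reset or that $g_0$ sets to $0$. Every other stamp, whether initial or created by a release, is a separate \emph{unknown}. The path generates the following constraints, in chronological order.
\begin{description}
\item[(C1)] Each atomic constraint $x-y\leqlt c$ of $g_0$ or of a program, with $x,y$ defined and $c$ finite, generates $\tau_y-\tau_x\leqlt c$ on the current stamps. The annotation decides every other atomic constraint, and we discard it if one of them is false.
\item[(C2)] An unknown $\xi$ of a future clock generates $t-\xi\le0$ at the date $t$ of its creation, and at the start of each later transition at which it is still the current stamp.
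\item[(C3)] An unknown $\xi$ of a history clock generates $\xi-0\le0$ at date $0$.
\end{description}
The solutions of this system correspond exactly to the runs that follow the annotated path and read the word.

An unknown is \emph{permanent} if it is the initial stamp of a special clock. It is \emph{major} if it is permanent or belongs to a clock of $P$, and \emph{minor} otherwise. Minor unknowns belong to clocks of $X_F\setminus P$. By the choice of $P$ and of the special clocks,
\begin{equation}\label{eq:minor}
\text{no generated constraint joins two distinct minor unknowns.}
\end{equation}
Call a constraint \emph{admissible} if it does not join two distinct minor unknowns, and its constant has absolute value at most $M$ when one end is minor and at most $2M$ otherwise. All generated constraints are admissible.

\subsection{The construction}

The stamp automaton guesses an annotated path and processes its constraints as they are generated. It \emph{retains} the permanent unknowns and the unknowns that are current stamps. There are at most $|X_F|+s\le2n$ of them.

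It maintains a \emph{table} of admissible constraints. The table has one slot for each ordered pair of distinct retained unknowns. For each retained $\xi$, it also has a slot for an upper bound $\xi-\alpha\leqlt c$ and a slot for a lower bound $\alpha-\xi\leqlt c$, where $\alpha$ is a date. A slot holds at most one constraint. The dates in these bounds and the known stamps of history clocks occupy $|X_H|+2|X_F|+2s$ registers. Everything else is kept in the state. There are four operations.

\begin{description}
\item[Insert.] This is applied to each generated constraint. If both ends are dates, or both are the same unknown, test the constraint. Otherwise put it in its slot, unless the slot holds a constraint that is at least as strong. Comparing two bounds with dates $\alpha,\alpha'$ is a test on $\alpha-\alpha'$ with a constant of absolute value at most $4M$.

\item[Pin.] This is applied when a defined clock $x\in P$ with stamp $\xi$ is released. If $x$ is exact, let $\alpha=t$. Otherwise guess $\alpha\in[t,t+M]$ in the spare register. Remove the entries that mention $\xi$, replace $\xi$ in them by $\alpha$, and insert the results. From now on $\alpha$ counts as a date. No constant changes, so admissibility is preserved.

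\item[Eliminate.] This is applied when a clock whose stamp $\xi$ is minor is released. Remove the entries that mention $\xi$. For each removed pair $\xi-u\leqlt c$ and $u'-\xi\leqlt' c'$, insert its sum. Each of $u,u'$ is a date or a major unknown, and $|c+c'|\le2M$. So the sum is admissible.

\item[Close.] This is applied after $g_0$ and at the end of each transition. Choose non-deterministically a $2M$-type $\theta$ for the retained unknowns that contains every entry joining two of them. In each slot for a pair of unknowns, put the strongest admissible constraint of $\theta$ for this pair, if there is one. This can only strengthen the table. Then test that the table is satisfiable.
\end{description}
Permanent unknowns are never pinned or eliminated. A reset of a history clock copies $t$ to its register.

By Lemma~\ref{lem:fm}, satisfiability of the table amounts to a condition on the state and one test for each ordered pair of stored dates. These are found by a shortest-path computation.

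For finite words, a transition may enter an accepting state if its target is in $Q_f$ and one more system is satisfiable. This system consists of the table and a new unknown $t'$ for the date at which the run ends, subject to $t\le t'$, to $t'\le\tau_x$ for all defined $x\in X_F$, and to $g_f$ translated as in (C1) with $\tau_0=t'$. It has at most $2n+1$ unknowns. So all tests given by Lemma~\ref{lem:fm} have constants bounded by $(2n+2)\cdot2M=B$.

For infinite words, we require that $Q_f$ is visited infinitely often, and that every future clock is released or undefined infinitely often. A counter with at most $n+2$ values merges these into one B\"uchi condition.

The initial states are obtained by processing $g_0$ in the same way. At that point every date is $0$, so all tests can be evaluated in advance.

\subsection{Correctness}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
\emph{Size.} After Close, the entries that join two unknowns are determined by $\theta$ and by which unknowns are minor. A state therefore consists of a state of $\A$, the type $\theta$, at most $4n$ pairs $(\leqlt,c)$ for the bounds, and $O(n)$ further bits. By Lemma~\ref{lem:types} there are $|Q|(2nM)^{O(n)}$ states. A transition is one complete sequence of choices for one transition of $\A$. It has polynomial length and can be recognized by replaying the construction.

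\emph{Completeness.} Take an accepting run of $\A$, and make all choices according to its stamps. This is possible in Pin, because the guard before the release forces $\xi=t$ for an exact clock and $\xi\in[t,t+M]$ for a bounded one. The stamps of the run then satisfy the table at all times, so the stamp automaton does not block. For a finite word, the final test succeeds. In a non-Zeno run every defined future clock is eventually released, since it would otherwise become positive. So the B\"uchi condition holds.

\emph{Soundness for finite words.} Every execution that has not blocked satisfies the following invariant.
\begin{quote}
Each solution of the table extends to a solution of all constraints generated so far, in which every pinned unknown equals its date.
\end{quote}
Indeed, given that their tests succeed, Insert adds a conjunct to the table, Pin substitutes a value, Eliminate computes an existential projection, and Close strengthens the table. For a finite word, the final test then yields an accepting run of $\A$.

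\emph{Soundness for infinite words.} Take an accepting execution on a non-Zeno word. By the B\"uchi condition, every unknown of a future clock eventually ceases to be current. In particular, all unknowns of clocks in $P$ are pinned. Let $S$ be the set of all generated constraints, with the pinned unknowns replaced by their dates. Its unknowns are minor or permanent. By the invariant and the test in Close, every finite subset of $S$ is satisfiable. We must show that $S$ is satisfiable, which is not automatic with strict inequalities.

An unknown that ceases to be current occurs in finitely many constraints. Any other unknown $\xi$ is the initial stamp of a history clock that is never reset, and $\xi\le0$ by (C3). Only finitely many stamps appear up to date $M$, and each is joined to $\xi$ by finitely many distinct constraints. A stamp $u$ that first appears later satisfies $u>M$, either because it is the date of a later transition or by (C2). Hence $u-\xi>M$. A constraint $u-\xi\leqlt c$ would contradict finite satisfiability. A constraint $\xi-u\leqlt c$ follows from $\xi\le 0$ and $u>M$, and we delete it from $S$. The instances of (C2) and (C3) used here are not deleted.

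Now every unknown occurs in finitely many constraints. By~\eqref{eq:minor}, each constraint between distinct unknowns involves one of the finitely many permanent ones. So $S$ splits into finite subsets with no unknown in common. Each is satisfiable, hence so is $S$, and a solution gives an accepting run of $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
Let $P$ be the set of exact clocks, and apply Proposition~\ref{prop:elim} and Lemma~\ref{lem:stamp}. The number of clocks is $|X_H|+2|X_F|+2s\le4n$, and $s=0$ if $g_0$ is plain. The states and transitions of the TA have polynomial size and can be enumerated in polynomial space.
\end{proof}

\begin{remark}
The restriction to non-Zeno words is necessary. Take one future clock $x$, the initial guard $-1<x$, and an accepting state with an unguarded loop. This safe GTA has an infinite run on a word iff $\sup_i t_i<1$. A TA cannot distinguish the dates $1-2^{-i}$ from the dates $(1-2^{-i})/2$, because on both words its clocks lie in $(0,1)$ whenever they are tested.
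\end{remark}

\section{Optimality of the translation}\label{sec:lower}

For a future clock $x$, let $\mathtt{timeout}(x)=\langle x=0;[x];x=-\infty\rangle$. Both automata below have a single state, which is accepting, and the final guard \emph{true}. Their initial guards only set the history clocks to $0$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) Take future clocks $x_1,\dots,x_n$. For each atomic constraint with constant in $[-M,M]$ there is a letter that tests it. For each $i$ there is a letter $o_i$ with program $\mathtt{timeout}(x_i)$.

For $c\in\{0,\dots,M-1\}^n$ and a permutation $\pi$, consider the set $D$ of all $d\in\mathbb{R}^n$ with
\[
0<d_{\pi(1)}-c_{\pi(1)}<\dots<d_{\pi(n)}-c_{\pi(n)}<1 .
\]
These $n!\,M^n$ sets are non-empty and pairwise disjoint. Let $w_D$ be a word, with all dates equal to $0$, that tests $(-x_1,\dots,-x_n)\in D$. Choose $d\in D$, and let $u_D$ consist of the letters $o_i$ at the dates $d_i$, in chronological order. Then $w_Du_{D'}\in L(\A)$ iff $D=D'$.

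In a TA for $L(\A)$, choose an accepting run on each $w_Du_D$, and let $q_D$ be its state just after $w_D$. All clocks are $0$ at that moment. So $q_D=q_{D'}$ implies that $w_Du_{D'}$ is accepted, and the states $q_D$ are distinct.

(2) Take history clocks $x_1,\dots,x_h$ and future clocks $y_1,\dots,y_f$, with the letters
\[
r_i:\langle[x_i]\rangle,\quad e_i:\langle x_i=1\rangle,\quad
\ell_j:\langle y_j\le-1\rangle,\quad u_j:\langle -1\le y_j\rangle,\quad o_j:\mathtt{timeout}(y_j).
\]
Let $m=h+2f$. Read the prefix $r_1\cdots r_h\,\ell_1u_1\cdots\ell_fu_f$ at dates $0<t_1<\dots<t_m<1$. Then read each $e_i$ one time unit after $r_i$, and each $o_j$ one time unit after the midpoint of the dates of $\ell_j$ and $u_j$. This word is in $L(\A)$.

Consider an accepting run of a TA with fewer than $m$ clocks. Some position $k\le m$ is not the last reset within the prefix of any clock. Move $t_k$ anywhere in $(t_{k-1},t_{k+1})$, reading $t_0$ as $0$ and $t_{m+1}$ as $1$. The run stays valid: in the prefix all tested clock values remain in $(0,1)$, and afterwards they are unchanged. But we leave $L(\A)$ by moving an $r_i$ at all, or by moving an $\ell_j$ or a $u_j$ across the midpoint.
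\end{proof}

\section{Beyond weak safety}\label{sec:beyond}

We now prove Theorem~\ref{thm:classification}, starting with its positive parts.

\subsection{Two counters that behave as one}

An isolated free edge will give rise to the following discrete model. A \emph{countdown system} with bound $L\ge1$ has finitely many states and two counters $a_1,a_2\in\mathbb{N}$, with arbitrary initial values. A transition may
\begin{itemize}
\item \emph{tick}, which decrements both counters and blocks if one of them is $0$;
\item \emph{guess} an arbitrary new value for one counter; or
\item test the \emph{view}, which consists of $\min(a_1,L)$, $\min(a_2,L)$, and $a_1-a_2$ truncated to $[-L,L]$.
\end{itemize}
A finite run is accepting if it ends in an accepting state. An infinite run is accepting if it has infinitely many ticks and visits accepting states infinitely often.

\begin{lemma}\label{lem:countdown}
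The existence of an accepting finite (resp.\ infinite) run of a countdown system reduces to state reachability (resp.\ B\"uchi non-emptiness) for a one-counter automaton as in (F3). The states of the latter consist of a state or transition of the system and $O(1+\log L)$ further bits.
\end{lemma}

\begin{proof}
Cut a run into \emph{phases}, starting a new one at each guess. In a phase, the counter just guessed is \emph{fresh} and the other is \emph{old}. In the first phase we regard $a_2$ as fresh. The \emph{survivor} of a phase is the counter that the next guess does not overwrite; in a last phase it is either counter. Phases interact only through the control state and the value of the survivor. Within a phase, the gap $g=\text{fresh}-\text{old}$ is constant.

The one-counter automaton first gives its counter $z$ an arbitrary value. It will hold the old value in $z$ at the start of each phase, and the value of the survivor at the end. It can read $\min(z,2L)$ by decrementing and restoring $z$. At the start of a phase it chooses the survivor, which it checks against the next guess, and one of four cases.
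\begin{enumerate}
\item $|g|<L$. Store $g$ in the state, and let $z$ follow the old counter. Check $z+g\ge0$ at the start and after each tick. The view is determined by $g$ and $\min(z,2L)$. At the end, add $g$ to $z$ if the fresh counter survives.

\item $g\ge L$. The fresh counter stays at least $L$, so the old one determines the view and whether a tick is possible. Let $z$ follow the old counter. At the end, if the fresh counter survives, add to $z$ an arbitrary number that is at least $L$.

\item $g\le-L$ and the fresh counter survives. At the start, subtract from $z$ an arbitrary number that is at least $L$. Then let $z$ follow the fresh counter, which determines the view and whether a tick is possible.

\item $g\le-L$ and the old counter survives. Let $z$ follow the old counter. Keep $f=\min(\text{fresh},L)$ in the state; it determines the view. Initially $f$ is arbitrary in $\{0,\dots,L\}$. A tick decrements $f$ if $f<L$, blocking at $0$, and otherwise sets it to $L$ or $L-1$. At the end, check $z\ge f+L$.
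\end{enumerate}
Every phase of the system is simulated by one of these cases. Conversely, a simulated phase in cases 1--3 comes from a real one, whose gap is given by the number stored, added or subtracted. If nothing is added in case 2, take $g=L$. In case 4, give the fresh counter the final value of $f$ plus the number of ticks still to come in the phase. This agrees with $f$ throughout, and the final check gives $g\le-L$.

For finite runs, the automaton accepts after completing a phase in an accepting state. An infinite run with infinitely many ticks has infinitely many guesses, so all its phases are finite. The automaton therefore requires infinitely many ticks, completed phases and accepting states.
\end{proof}

\subsection{An isolated free edge}\label{sec:isolated}

\begin{proposition}\label{prop:pspace}
Reachability and liveness are in PSPACE for GTA that conform to a profile with at most one free edge, if this edge shares no vertex with another edge.
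\end{proposition}

\begin{proof}
By adding two unused clocks if necessary, assume that there is exactly one free edge $\{y_1,y_2\}$.

\emph{Step 1: initial and final guards.} Add a new initial state, with an initial guard that makes all clocks undefined. Give it loops that reset single history clocks, and a transition $\langle X_F=-\infty;[X_F];g_0\rangle$ to $q_0$. This transition enters $q_0$ with exactly the valuations that satisfy $g_0$. For reachability, also move $g_f$ onto transitions to a new final state. Both changes preserve the answer and conformity to the profile.

\emph{Step 2: a stamp automaton with two far registers.} Apply the construction of Section~\ref{sec:elim}, with $P$ the set of clocks not labelled free, and with one change. The stamp of $y_i$ is treated as a date. It is chosen at each release by a new instruction $d_i:\in[t,\infty)$ on a \emph{far register} $d_i$.

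History clocks now have no unknowns, and $y_1,y_2$ are compared only with each other. So every constraint that mentions their stamps has dates at both ends. It is tested at once and never enters the table. In particular, $d_1$ and $d_2$ are never copied. Every other comparison involves a clock of $P$, so~\eqref{eq:minor} holds and the proof of Proposition~\ref{prop:elim} applies unchanged.

Let the $d_i$ start with arbitrary non-negative values, and guess $d_i$ anew at the end of each transition that leaves $y_i$ undefined. We may then assume that every transition starts with the tests $t\le d_1$ and $t\le d_2$.

\emph{Step 3: a countdown system.} Let $L=B+M+1$ and $a_i=\fl{d_i}-\fl t$. For an ordinary register $r$, put $e(r)=\fl t-\fl r$. We always have $e(r)\ge-M$. The \emph{shape} of a configuration consists of
\begin{itemize}
\item the order, with ties, of the fractional parts of $0$, $t$ and all registers, far ones included;
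\item the differences $\fl u-\fl{u'}$ truncated to $[-L,L]$, for $u,u'$ among $t$ and the ordinary registers.
\end{itemize}
The countdown system has counters $a_1,a_2$. Its state holds the shape and the current position in the stamp automaton. It has the following moves.
\begin{description}
\item[Tests.] By Lemma~\ref{lem:types}, the shape and the view decide each test. The only case that is not immediate is a test between $d_i$ and an ordinary register $r$. Here $\fl{d_i}-\fl r=a_i+e(r)$ is known exactly if both terms are below $L$, and is at least $L-M=B+1$ otherwise.
\item[Copies.] The old shape determines the new one.
\item[Guesses.] For an ordinary register $r$, choose $k=\fl r-\fl t\in\{0,\dots,M\}$ and a position in the order of fractional parts, then test $t\le r\le t+M$. The truncation of $\fl r-\fl{r'}=k+e(r')$ is determined, since $e(r')$ is known exactly or is at least $L$. For $d_i$, guess $a_i$, choose a position, and test $t\le d_i$.
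\item[Delays.] Split a delay into steps from $t$ to $\fl t+1$, followed by a step that leaves $\fl t$ unchanged. A step of the first kind is a tick. It sets the fractional part of $t$ to $0$ and increments each $e(r)$; the new truncation is determined because $e(r)>-L$. The last step moves the fractional part of $t$ to the same or a later position in the order.
\end{description}
Accepting states are visited just on completing a transition into an accepting state of the stamp automaton.

Every run of the stamp automaton gives a run of this system, because the tests $t\le d_i$ ensure that no tick blocks. Conversely, a move of the system can be performed from \emph{every} configuration with the given shape and counters. Indeed, $[0,1)$ is dense and has no largest element, so each chosen position can be realized. Finite and infinite runs can thus be lifted step by step. An infinite run is non-Zeno iff it has infinitely many ticks.

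\emph{Step 4: complexity.} The states of the system and the number $L$ have polynomially many bits. Lemma~\ref{lem:countdown} gives a one-counter automaton of exponential size, computable in polynomial space. Running the algorithm of (F3) on it takes non-deterministic polynomial space.
\end{proof}

\subsection{Silent transitions}

\begin{proposition}\label{prop:silent}
A GTA that conforms to a profile without free edges translates to $\varepsilon$-TA.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:elim} with $P$ the set of clocks not labelled free. The stamp automaton has some number $m$ of registers, none of them far. Step 3 above turns it into a finite graph of shapes, with no counters.

A path in this graph fixes the integer parts of all dates and guessed values. So a timed word is accepted iff there is an accepting path with the same letters such that
\begin{enumerate}
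\item exactly $\fl{t_i}$ ticks precede the $i$-th letter, and
\item the fractional parts of the guessed values can be chosen in $[0,1)$ so that, together with those of the $t_i$, they are ordered as the shapes prescribe.
\end{enumerate}
Condition 2 is a system of constraints $u-u'\leqlt0$. Their ends are unknown fractional parts or \emph{known numbers}, namely $0$, $1$ and the fractional parts of the $t_i$.

The $\varepsilon$-TA guesses the path and checks this system with a table, using Insert and Eliminate. It eliminates an unknown as soon as no register holds the corresponding value, and it tests satisfiability of the table after each letter. Sums of constraints with constant $0$ have constant $0$, so admissibility is not needed. As before, this is sound and complete for finite words.

The table requires storing and comparing a bounded number of known numbers. A number $\varphi\in[0,1)$ is stored in a clock whose value is the fractional part of $t-\varphi$. This clock is first reset at a date with fractional part $\varphi$, and then silently whenever it reaches $1$. All other transitions require all clocks to be below $1$. A clock $z$ that stores $0$ triggers the ticks, which ensures condition 1. A clock $x$ stores $z-x$ if $x\le z$ and $z-x+1$ otherwise, and the fractional part of $t$ is $z$. So these numbers can be compared by diagonal guards, which (F2) removes.

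For infinite words we add one step. During each interval $[k,k+1)$, the $\varepsilon$-TA stores up to $m$ further numbers, by silent resets at dates of its choice. At the next tick, it pins each unknown of the table to one of them. Any solution of the system can be followed in this way. Conversely, after these substitutions the system splits into subsets with no unknown in common, one for each unit interval. On a non-Zeno word each subset is finite and has been checked to be satisfiable. So the whole system is satisfiable.
\end{proof}

\subsection{Completing the classification}

For a free edge $\{y,z\}$ and $c\in\mathbb{Z}$, we use the following program, adapted from~\cite{GTA}:
\[
\sub_y(c)=\langle[z];\ z-y=-c;\ [y];\ y-z=0;\ [z];\ z=-\infty\rangle .
\]
If $y$ is defined, it replaces $y$ by $y-c$, and it blocks if this is positive. In the automata below, $h$ is a history clock that starts at $0$. Future clocks start at $-\infty$ unless stated otherwise.

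\begin{proof}[Proof of Theorem~\ref{thm:classification}]
(1) If every edge has an exact end, apply Theorem~\ref{thm:translation}. Otherwise, let $\{y,z\}$ be an edge with no end labelled exact. Start with $y=z=-1$ in an accepting state with the loop
\[
\langle -1<y\wedge y<0\wedge -1<z;\ [z];\ z-y=-1\wedge -1<y;\ [y];\ y-z=0\rangle .
\]
Both clocks are bounded, so this GTA conforms to the profile. Both stamps equal $i$ before the $i$-th letter. The GTA thus accepts the words with $i-1<t_i<i$ for all $i$. (Languages of this kind are used in~\cite{BPDG98}.)

Take a TA with maximal constant $C$, and the words of length $C+2$ with $t_i=i-1+i\delta$. The word with $\delta=1/(C+3)$ is in the language, and the word with $\delta=1/(C+2)$ is not. In both words we have $t_j-t_i\in(j-i,j-i+1)$ for $1\le i<j$, and $t_j\in(j-1,j)$ for $j\le C+1$, and $t_{C+2}>C$. So the TA accepts both or neither.

(2) If there is no free edge, apply Proposition~\ref{prop:silent}. Given a free edge $\{y,z\}$, we use an example of~\cite{GTA}. Start with $y=0$, read letters $a$ with program $\langle h=0;\sub_y(1)\rangle$, and then at least one letter $b$ with program $\langle h=1;[h]\rangle$. Since $y$ must stay non-positive, the untimed language is $\{a^kb^l\mid1\le l\le k\}$. It is not regular, so by (F1) there is no equivalent $\varepsilon$-TA.

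(3) The upper bound is Proposition~\ref{prop:pspace}. Hardness follows from (F1), since history clocks are unrestricted. In the remaining cases, either there are two disjoint free edges, or some free edge shares a vertex with another edge. In each case we simulate a two-counter machine, whose halting problem is undecidable~\cite{Minsky}.

\emph{Two disjoint free edges $\{y,z\}$ and $\{y',z'\}$.} Every transition of the simulation tests $h=0$, so time does not pass. The counters are $-y$ and $-y'$, initially $0$. On the first counter, increment, decrement and zero test are $\sub_y(1)$, $\sub_y(-1)$ and $y=0$. The second is handled in the same way.

\emph{A free edge $\{y,z\}$ and an edge $\{x,y\}$ with $x\ne z$.} We use $x$ as an exact clock, which is compatible with any label. Encode the counter values $c_1,c_2$ by $N=2^{c_1}3^{c_2}$. Between instructions we have $h=0$, $x=0$ and $y=-N$, and initially $N=1$. For positive integers $p,q$, define
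\begin{align*}
\mathtt{start}&=\langle h=0\wedge x=0;\ [x];\ x-y=0;\ [y];\ y=0\rangle,\\
\mathtt{round}(q,p)&=\langle h=0;\ \sub_y(p+q)\rangle\ \text{ followed by the transition }\ \langle h=q;\ [h]\rangle,\\
\mathtt{stop}&=\langle h=0\wedge x=0\rangle .
\end{align*}
After $\mathtt{start}$ we have $x=-N$ and $y=0$. A round lasts $q$ time units, so it raises $x$ by $q$ and lowers $y$ by $p$. Hence the sequence
\[
\mathtt{start}\cdot\mathtt{round}(q,p)^*\cdot\mathtt{stop}
\]
can be completed iff $q$ divides $N$, and it replaces $N$ by $Np/q$. This gives multiplication and exact division by $2$ and $3$, that is, increments and decrements. For $0<r<q$, the sequence
\[
\mathtt{start}\cdot\mathtt{round}(q,q)^*\cdot\mathtt{round}(r,r)\cdot\mathtt{stop}
\]
can be completed iff $N\equiv r\pmod q$, and it preserves $N$. With $q\in\{2,3\}$ and a non-deterministic choice of $r$, this gives the zero tests.

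In both cases, when the machine halts, the GTA releases its defined future clocks to $-\infty$, after testing $x=0$ in the second case. It then enters its only accepting state, which has an unguarded loop. Each of $L(\A)$ and $L^\omega(\A)$ is non-empty iff the machine halts.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Over finite words and non-Zeno infinite words, safe GTA have the same expressive power as timed automata, and their emptiness problems have the same complexity. What they add is succinctness, by a factor $(2nM)^{\Theta(n)}$ in the number of states. The translation needs only one exact clock in each comparison. Decidability extends further, up to a single isolated comparison edge between free clocks, and among the fragments defined by profiles it always comes with a PSPACE bound.

Two matters are not addressed here. First, our bounds concern the decision problems, and do not bound the space used by the zone algorithms of~\cite{GTA,Live,Tempora}. Second, profiles are undirected: an edge allows both $x-y\leqlt c$ and $y-x\leqlt c$. Our positive results still apply when only one direction is allowed, but our negative results use both. We leave the classification of directed profiles open.

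\end{document}
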